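\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ncl}[1]{\la\!\la #1\ra\!\ra}

\title{Infinite alternating groups from spinning families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that every countable acylindrically hyperbolic group maps onto a group of permutations of $\N$ that contains all finitely supported permutations. In particular, a group with Kazhdan's property~(T) can contain the infinite alternating group as a normal subgroup. The quotient by this subgroup can be taken to be hyperbolic. The point stabilizers are built from a spinning family on a projection complex by leaving out one orbit of spinning subgroups.
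\end{abstract}

\section{Introduction}

One permutation of small support is often enough to force a permutation group to be very large. For an infinite set $\Omega$, let $\Sym_f(\Omega)$ be the group of {\it finitary} permutations, those that move only finitely many points. Let $\Alt_f(\Omega)$ be the subgroup of even permutations, which is infinite, simple, and locally finite. The following theorem of Jordan and Wielandt is classical.

\begin{thm}[{\cite[Theorem 3.3D]{DM}}] \label{thm:JW}
  A primitive group of permutations of an infinite set $\Omega$ that contains a nontrivial finitary permutation contains $\Alt_f(\Omega)$.
\end{thm}

Following Le Boudec--Matte Bon~\cite{LBMB}, we call a group $\Lambda$ with $\Alt_f(\Omega)\leq\Lambda\leq\Sym(\Omega)$ {\it partially finitary}. Such a group is {\it highly transitive}: it is transitive on $k$-tuples of distinct points for every $k$. Hull--Osin showed that the partially finitary groups form one side of a dichotomy for highly transitive groups, and that negative curvature supplies many examples on the other side.

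\begin{thm}[\cite{HO}] \label{thm:HO}
  A countable highly transitive subgroup of $\Sym(\N)$ either is partially finitary or satisfies no nontrivial mixed identity. Every countable acylindrically hyperbolic group has a highly transitive action on $\N$ with finite kernel.
\end{thm}

Acylindrically hyperbolic groups have no infinite amenable normal subgroups, so the images of these actions are never partially finitary. In particular, the theorem gives many groups with property~(T) on the second side of the dichotomy. The familiar finitely generated groups on the first side, such as Houghton's groups and the semidirect products $\Alt_f(\Gamma)\rtimes\Gamma$, fail to have property~(T). In fact, it fails whenever $\Lambda$ splits over its finitary subgroup (see Proposition~\ref{prop:nolift}).

This leaves the question of whether a partially finitary group can have property~(T), and more generally whether a given hyperbolic group must have a partially finitary quotient. We know of no printed source for these questions. To our knowledge both were open, and no Kazhdan group with an infinite simple amenable normal subgroup was known. In this paper we answer both.

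\begin{thm} \label{thm:quotient}
  Every countable acylindrically hyperbolic group has a finitely generated quotient $\Lambda$ with $\Sym_f(\N)\leq\Lambda\leq\Sym(\N)$.
\end{thm}

The closest earlier result is due to Chifan--Ioana--Osin--Sun~\cite{CIOS}. They use Dehn filling to map hyperbolic groups onto {\it wreath-like products}, and so obtain Kazhdan groups in which an infinite direct sum of finite groups is normal and the summands are permuted. This leads to transitive actions with finitary elements, but the direct sum has finite orbits and the actions are imprimitive. In other directions, Ershov~\cite{Ershov} constructed Kazhdan groups whose FC-radical is not virtually abelian, and there are Kazhdan groups with infinitely many finite alternating quotients; see \cite{CK,BK}.

We deduce Theorem~\ref{thm:quotient} from a more precise statement, which identifies the group of finitary elements with the kernel of a Dehn filling. For a loxodromic WPD element $g$, we write $E(g)$ for the maximal virtually cyclic subgroup containing $g$ (see Section~\ref{subsec:wpd}).

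\begin{thm} \label{thm:main}
  Let $G$ be a finitely generated group acting by isometries on a hyperbolic geodesic metric space, and let $g\in G$ be a loxodromic WPD element with $E(g)=\la g\ra\neq G$. There are constants $n_0$ and $p_0$ so that for all $n\geq n_0$ and $p\geq p_0$ there is an action $\varphi\colon G\to\Sym(\Omega)$ on a countably infinite set with the following properties.
  \begin{enumerate}[(1)]
    \item The permutation $\varphi(g^n)$ is a product of $n$ disjoint $p$-cycles.
    \item For $\gamma\in G$, the permutation $\varphi(\gamma)$ is finitary if and only if $\gamma$ lies in the normal closure $\ncl{g^n}$.
    \item The group $\varphi(G)$ contains $\Alt_f(\Omega)$.
  \end{enumerate}
  Moreover, there is an exact sequence
  \[ 1\longrightarrow A\longrightarrow \varphi(G)\longrightarrow G/\ncl{g^n}\longrightarrow 1, \]
  where $A=\Sym_f(\Omega)$ if $n$ is odd and $p$ is even, and $A=\Alt_f(\Omega)$ otherwise.
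\end{thm}

We now describe the proof. Set $r=g^n$ and $N=\ncl{r}$. We look for a point stabilizer $H\leq G$. The element $r$ fixes the coset $\gamma H$ exactly when $\gamma^{-1}r\gamma\in H$, so $H$ should contain nearly all conjugates of $r$, but not all of them. We also want $N$ to be transitive, that is, $HN=G$. Thus $H$ must contain lifts of a generating set of $G/N$ together with nearly all of the relators, and it must nevertheless have infinite index.

The cosets of $\la g\ra$ are the vertices of a {\it projection complex} in the sense of Bestvina--Bromberg--Fujiwara~\cite{BBF}. This is a connected graph in which one can measure the ``angle'' $d_v(x,y)$ between two vertices $x$ and $y$ as seen from a third vertex $v$. Each vertex $v$ is fixed by a conjugate $R_v$ of $\la r\ra$, whose nontrivial elements turn every other vertex through a large angle at $v$. In the language of Clay--Mangahas--Margalit~\cite{CMM}, the groups $R_v$ form a {\it spinning family}. We multiply suitable generators of $G$ on both sides by distinct powers of $r$. This does not change their images in $G/N$, but together with $r^p$ they now generate a group $H_0$ whose orbit $W_0$ spans a tree with large angles. We then enlarge $H_0$ by adding spinning subgroups at vertices outside of $W_0$, one orbit at a time, until each vertex $v$ either lies in a translate of $W_0$ or has its group $R_v$ included. The stabilizers of the vertices of $W_0$ do not grow during this process. As a result, only one orbit of spinning subgroups is missing from the final group $H$, and this orbit accounts for the support of $r$.

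The enlargement is a {\it windmill} construction. Windmills were used by Dahmani--Guirardel--Osin~\cite{DGO}, following ideas of Gromov, to show that a very rotating family generates a free product. They were adapted to projection complexes by Dahmani~\cite{Dahmani} and Clay--Mangahas--Margalit~\cite{CMM}. As in the work of Bestvina--Dickmann--Domat--Kwak--Patel--Stark~\cite{BDDKPS}, we control the translates of a windmill using paths that turn through a large angle at each point where two translates meet. The difference here is that we start from an arbitrary group preserving a convex set, and never add the spinning subgroups of the vertices of that set (Theorem~\ref{thm:completion}).

We close with some applications. Theorem~\ref{thm:quotient} applies to all non-elementary hyperbolic groups, to mapping class groups of closed surfaces of positive genus, and to $\operatorname{Out}(F_n)$ for $n\geq 2$. Taking $G$ in Theorem~\ref{thm:main} to be a torsion-free cocompact lattice in $\operatorname{Sp}(2,1)$ gives the following.

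\begin{corollary} \label{cor:T}
  Let $A$ be $\Alt_f(\N)$ or $\Sym_f(\N)$. There is a group $\Lambda\leq\Sym(\N)$ with property~(T) so that $\Lambda\cap\Sym_f(\N)=A$ and $\Lambda/A$ is hyperbolic. In particular, a Kazhdan group can have an infinite simple locally finite normal subgroup.
\end{corollary}

Like all partially finitary groups, these Kazhdan groups have a unique faithful $2$-transitive action \cite[Section 2.3]{LBMB}. Stronger fixed point properties can also be arranged. Minasyan--Osin~\cite[Corollary 1.2]{MO} constructed a finitely generated acylindrically hyperbolic group with the fixed point property $FL^q$ for all $1\leq q<\infty$. By Theorem~\ref{thm:quotient}, some partially finitary group has all of these properties as well.

\subsection*{Outline}

Section~\ref{sec:prelims} collects background on projection complexes and WPD elements. In Section~\ref{sec:windmills} we show how to enlarge a group that preserves a convex set by the spinning subgroups away from that set. In Section~\ref{sec:seed} we build the pair $(H_0,W_0)$ from a generating set of $G$. Section~\ref{sec:action} studies the resulting action and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:quotient} and Corollary~\ref{cor:T} are deduced in Section~\ref{sec:T}.

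\section{Preliminaries} \label{sec:prelims}

We first recall the strong projection axioms. We then record their consequences for sequences with large angles, and explain how they arise from a WPD element.

\subsection{Projection complexes}

\begin{defn}[{\cite[Section 2]{BBFS}, Strong projection axioms}]
  Let $\cV$ be a set, and for each $v\in\cV$ let $d_v\colon(\cV-\{v\})^2\to[0,\infty)$ be a function. For $x,y\neq v$, write $x\sim_v y$ if $d_v(x,w)=d_v(y,w)$ for all $w\neq v$. The functions $d_v$ satisfy the {\it strong projection axioms} with constant $\theta>0$ if the following hold whenever the terms are defined.
  \begin{enumerate}
    \item[(SP1)] $d_v(x,y)=d_v(y,x)$;
    \item[(SP2)] $d_v(x,z)\leq d_v(x,y)+d_v(y,z)$;
    \item[(SP3)] if $d_v(x,y)>\theta$, then $x\sim_y v$;
    \item[(SP4)] $d_v(x,x)\leq\theta$;
    \item[(SP5)] for all $x,y$, the set $\{v \mid d_v(x,y)>\theta\}$ is finite.
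  \end{enumerate}
  The {\it projection complex} $\cP$ is the graph with vertex set $\cV$ in which distinct vertices $x$ and $y$ are adjacent if $d_v(x,y)\leq 3\theta$ for all $v\neq x,y$. Its path metric is denoted $d_\cP$.
\end{defn}

Note that $\sim_v$ is an equivalence relation, and that $d_v(x,y)$ depends only on the classes of $x$ and $y$. All group actions on $\cV$ are assumed to satisfy $d_{\gamma v}(\gamma x,\gamma y)=d_v(x,y)$, so they induce actions on $\cP$.

We need two facts about the graph $\cP$. The first is \cite[Lemma 3.1]{BBFS}. The second is the Bounded Geodesic Image Theorem in the form given in \cite[Section 2.2]{BDDKPS}. There the edges are defined by a constant $K\geq3\theta$, and the bound is $8K+2\theta$.

\begin{thm} \label{thm:bgi}
  The graph $\cP$ is connected. If $d_v(x,y)>26\theta$, then every geodesic in $\cP$ from $x$ to $y$ passes through $v$.
\end{thm}

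\subsection{Chains}

\begin{lemma} \label{lem:between}
  If $d_c(x,y)>2\theta$ and $u\notin\{c,x,y\}$, then $c\sim_u x$ or $c\sim_u y$.
\end{lemma}
\begin{proof}
  By (SP2), one of $d_c(x,u)$ and $d_c(y,u)$ exceeds $\theta$. Now apply (SP3).
\end{proof}

\begin{defn}
  Let $x_0,\ldots,x_m$ be a sequence of vertices with $m\geq 1$ in which consecutive terms are distinct. For $0<j<m$, the {\it angle} at $x_j$ is $d_{x_j}(x_{j-1},x_{j+1})$. The sequence is a {\it chain} if all of its angles exceed $2\theta$.
\end{defn}

Consecutive terms of a chain need not be adjacent in $\cP$. Part (1) of the next lemma is the local-to-global principle of \cite[Lemma 2.4]{BBFS}; compare the canoeing paths of \cite{BDDKPS}.

\begin{lemma} \label{lem:chain}
  Let $x_0,\ldots,x_m$ be a chain.
  \begin{enumerate}[(1)]
    \item The vertices $x_0,\ldots,x_m$ are distinct, and $d_{x_j}(x_0,x_m)$ equals the angle at $x_j$ for $0<j<m$.
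    \item If $u$ is not a term of the chain, then $d_u(x_0,x_m)=d_u(x_i,x_{i+1})$ for some $i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Fix $i$. We show by induction on $j>i$ that $x_i\neq x_j$ and $x_i\sim_{x_j}x_{j-1}$. This is clear for $j=i+1$. If it holds for some $j<m$, then
  \[ d_{x_j}(x_i,x_{j+1})=d_{x_j}(x_{j-1},x_{j+1})>\theta. \]
  So $x_i\neq x_{j+1}$ by (SP4), and $x_i\sim_{x_{j+1}}x_j$ by (SP3). This completes the induction. For $0<j<m$ we get $x_0\sim_{x_j}x_{j-1}$, and reversing the chain gives $x_m\sim_{x_j}x_{j+1}$. This proves (1).

  By (1) and Lemma~\ref{lem:between}, every term of the chain is $\sim_u$-equivalent to $x_0$ or to $x_m$. Let $i<m$ be maximal with $x_i\sim_u x_0$. Then $x_{i+1}\sim_u x_m$, and (2) follows.
\end{proof}

\subsection{WPD elements} \label{subsec:wpd}

Let $G$ act by isometries on a hyperbolic geodesic metric space $X$. A loxodromic element $g\in G$ is {\it WPD} if for all $\xi\in X$ and $\epsilon>0$ there is $j>0$ so that only finitely many elements of $G$ move both $\xi$ and $g^j\xi$ by at most $\epsilon$. Such an element lies in a unique maximal virtually cyclic subgroup $E(g)$ \cite[Section 6.1]{DGO}. A group is {\it acylindrically hyperbolic} if and only if it is not virtually cyclic and has an action with a loxodromic WPD element \cite{OsinAH}.

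\begin{prop} \label{prop:wpd}
  Let $g\in G$ be a loxodromic WPD element with $E(g)=\la g\ra$. Let $\cV=G/\la g\ra$, and let $o\in\cV$ be the trivial coset. There are $G$-invariant functions $d_v$ on $\cV$ that satisfy the strong projection axioms for some $\theta>0$, so that
  \begin{equation} \label{eq:spin}
    \inf_{x\neq o} d_o(x,g^jx)\to\infty \quad\text{as } |j|\to\infty.
  \end{equation}
\end{prop}
\begin{proof}
  Fix $\xi\in X$, and for $v=\gamma\la g\ra$ let $Y_v=\gamma\la g\ra\xi$. Let $\pi_v(x)$ be the nearest point projection of $Y_x$ to $Y_v$, and let $d^\pi_v(x,y)$ be the diameter of $\pi_v(x)\cup\pi_v(y)$ in $X$. Since $g$ is WPD, these functions satisfy the projection axioms of \cite{BBF}; see \cite[Theorem H]{BBF} and its proof, or \cite[Sections 4.5 and 6.1]{DGO}. By \cite[Theorem 4.1]{BBFS}, there are $G$-invariant functions $d_v$ that satisfy the strong projection axioms and differ from the functions $d_v^\pi$ by a uniformly bounded amount. If $g^i\xi\in\pi_o(x)$, then $g^{i+j}\xi\in\pi_o(g^jx)$. So $d_o^\pi(x,g^jx)\geq d_X(\xi,g^j\xi)$ for all $x\neq o$, which gives \eqref{eq:spin}.
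\end{proof}

\section{Subgroups from spinning families} \label{sec:windmills}

Throughout this section, $G$ is a group acting on a set $\cV$ that satisfies the strong projection axioms with constant $\theta$.

\begin{defn}[\cite{CMM}]
  A family $\{R_v\}_{v\in\cV}$ of subgroups of $G$ is {\it $L$-spinning} if $R_v$ fixes $v$, if $R_{\gamma v}=\gamma R_v\gamma^{-1}$ for all $\gamma\in G$, and if $d_v(x,\rho x)>L$ for all $x\neq v$ and all nontrivial $\rho\in R_v$.
\end{defn}

Fix an $L$-spinning family with $L\geq 11\theta$.

\begin{defn}[Windmills]
  A set $W\subset\cV$ is {\it $M$-convex} if $d_u(x,y)\leq M$ for all $x,y\in W$ and $u\notin W$. A {\it windmill} is a pair $(H,W)$, where $H\leq G$ and $W$ is a nonempty, $H$-invariant, $9\theta$-convex subset of $\cV$.
\end{defn}

We stress that $H$ is not required to contain the groups $R_v$ for $v\in W$. The next definition is a relative version of the shortening moves of Dahmani--Hagen--Sisto~\cite{DHS} and Clay--Mangahas~\cite{CM}.

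\begin{defn}[Reductions] \label{def:reduction}
  Let $W_0\subset\cV$ and $h\in G$. Suppose that $c\notin W_0\cup hW_0$ and
  \[ d_c(x,hy)>L-9\theta \quad\text{for all } x,y\in W_0. \]
  Then, for $\sigma\in R_c$, we call the passage from $h$ to $\sigma h$ a {\it $W_0$-reduction at $c$}.
\end{defn}

This section is devoted to the following theorem.

\begin{thm} \label{thm:completion}
  Let $(H_0,W_0)$ be a windmill. There is a subgroup $H$ with $H_0\leq H\leq G$ so that the following hold.
  \begin{enumerate}[(1)]
    \item If $v\notin H\cdot W_0$, then $R_v\leq H$.
    \item Every element of $H$ can be carried into $H_0$ by a finite, possibly empty, sequence of $W_0$-reductions.
  \end{enumerate}
\end{thm}

We enlarge the windmill one orbit at a time, as in \cite{Dahmani}. The exact equality in (SP3) lets us do this without increasing the convexity constant.

\subsection{Choosing the next orbit}

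\begin{lemma} \label{lem:next}
  Let $(H,W)$ be a windmill with $W\neq\cV$. There is a vertex $c\notin W$ so that the set $V=W\cup Hc$ satisfies
  \begin{equation} \label{eq:piece}
    d_u(x,y)\leq 9\theta \quad\text{for all } u\notin W \text{ and all } x,y\in V-\{u\}.
  \end{equation}
\end{lemma}
\begin{proof}
  Suppose first that $W$ is not $3\theta$-convex. Choose $c\notin W$ and $w,w'\in W$ with $d_c(w,w')>3\theta$. Let $u\notin W$, and let $h\in H$ with $hc\neq u$. By Lemma~\ref{lem:between}, either $hc\sim_u hw$ or $hc\sim_u hw'$. So every vertex of $V-\{u\}$ is $\sim_u$-equivalent to a vertex of $W$, and \eqref{eq:piece} holds because $W$ is $9\theta$-convex.

  Now suppose that $W$ is $3\theta$-convex. Since $\cP$ is connected, there is a vertex $c\notin W$ adjacent to a vertex of $W$. Every vertex of $V$ then lies in $W$ or is adjacent to a vertex of $W$. By (SP2), the left side of \eqref{eq:piece} is at most $3\theta+3\theta+3\theta$.
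\end{proof}

Note that \eqref{eq:piece} includes the case $u\in Hc$.

\subsection{Enlarging a windmill}

\begin{lemma} \label{lem:step}
  Let $(H,W)$, $c$, and $V$ be as in Lemma~\ref{lem:next}. Let $H'=\la H,R_c\ra$ and $W'=H'\cdot V$. Then $(H',W')$ is a windmill, and every element of $H'$ can be carried into $H$ by finitely many $W$-reductions.
\end{lemma}
\begin{proof}
  Let $h\in H'$, and write
  \[ h=h_0\rho_1h_1\cdots\rho_mh_m, \qquad h_i\in H,\quad \rho_i\in R_c, \]
  with $m=m(h)$ minimal. Then each $\rho_i$ is nontrivial. Also, $h_ic\neq c$ for $0<i<m$. Indeed, otherwise $h_i$ normalizes $R_c$, so $\rho_ih_i\rho_{i+1}\in R_ch_i$, and $m$ is not minimal.

  Suppose that $m\geq1$. Set $\gamma_0=1$ and $\gamma_i=\gamma_{i-1}h_{i-1}\rho_i$, and let $V_i=\gamma_iV$. Thus $V_0=V$ and $V_m=hV$. For $1\leq i\leq m$, let
  \[ c_i=\gamma_ic \qquad\text{and}\qquad \sigma_i=\gamma_i\rho_i\gamma_i^{-1}\in R_{c_i}-\{1\}. \]
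  Since $V_{i-1}=\gamma_{i-1}h_{i-1}V=\gamma_i\rho_i^{-1}V$, we have $\sigma_iV_{i-1}=V_i$ and $c_i\in V_{i-1}\cap V_i$. For $0<i<m$ we have $c_{i+1}=\gamma_ih_ic\neq c_i$.

  Let $x\in V_{i-1}-\{c_i\}$ and $y\in V_i-\{c_i\}$. Both $\sigma_ix$ and $y$ lie in $V_i-\{c_i\}$, and $c_i\notin\gamma_iW$. The spinning condition and the translate of \eqref{eq:piece} by $\gamma_i$ give
  \begin{equation} \label{eq:angle}
    d_{c_i}(x,y)\geq d_{c_i}(x,\sigma_ix)-d_{c_i}(\sigma_ix,y)>L-9\theta\geq2\theta.
  \end{equation}
  Now let $x\in V$ and $y\in hV$, and consider the sequence
  \begin{equation} \label{eq:sequence}
    x,\ c_1,\ \ldots,\ c_m,\ y,
  \end{equation}
  where we omit $x$ if $x=c_1$ and omit $y$ if $y=c_m$. By \eqref{eq:angle}, this sequence either is a single vertex or is a chain with all angles greater than $L-9\theta$. Any two consecutive terms lie in a common $V_i$.

  We check that $W'$ is $9\theta$-convex. Let $x,y\in W'$ and $u\notin W'$. After translating by an element of $H'$, we may assume that $x\in V$ and $y\in hV$ for some $h\in H'$. If $m(h)=0$ or $x=y$, then \eqref{eq:piece} applies directly. Otherwise, \eqref{eq:sequence} is a chain in $W'$. By Lemma~\ref{lem:chain}(2), we have $d_u(x,y)=d_u(x',y')$ for two vertices $x',y'$ of some $V_i$, and this is at most $9\theta$ by \eqref{eq:piece}. So $(H',W')$ is a windmill.

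  Finally, suppose that $m(h)\geq1$, and let $x\in W$ and $y\in hW$. Since $c_1=h_0c\notin W$ and $c_m=hh_m^{-1}c\notin hW$, nothing is omitted from \eqref{eq:sequence}. By Lemma~\ref{lem:chain}(1), we have $c_1\neq x,y$ and $d_{c_1}(x,y)>L-9\theta$. Hence the passage from $h$ to
  \[ \sigma_1^{-1}h=(h_0h_1)\rho_2h_2\cdots\rho_mh_m \]
  is a $W$-reduction at $c_1$. It decreases $m(h)$, so after finitely many reductions we reach $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
  Consider the windmills $(H,W)$ with $H_0\leq H$ and $W_0\subset W$ that satisfy (2) and the following weak form of (1):
  \[ R_v\leq H \quad\text{for all } v\in W-H\cdot W_0. \]
  The windmill $(H_0,W_0)$ is one of them. Order them by inclusion in both coordinates. The two conditions, as well as invariance and convexity, pass to unions of totally ordered families. By Zorn's lemma there is a maximal element $(H,W)$, and it suffices to show that $W=\cV$.

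  If not, let $(H',W')$ be the strictly larger windmill given by Lemma~\ref{lem:step}. Every $W$-reduction is a $W_0$-reduction, so $H'$ satisfies (2). Let $v\in W'-H'\cdot W_0$. Then $v=hw$, where $h\in H'$ and either $w=c$ or $w\in W-H\cdot W_0$. In both cases $R_w\leq H'$, and therefore $R_v\leq H'$. This contradicts maximality.
\end{proof}

\section{A windmill built from a generating set} \label{sec:seed}

In this section and the next, $G$ and $g$ are as in Theorem~\ref{thm:main}, and $\cV$, $o$, and $\theta$ are given by Proposition~\ref{prop:wpd}. Thus $G$ acts transitively on $\cV$, the stabilizer of $o$ is $\la g\ra$, and $\cV\neq\{o\}$. We now construct the windmill to which Theorem~\ref{thm:completion} will be applied.

\subsection{Choice of constants}

\begin{lemma} \label{lem:generators}
  The group $G$ has a generating set $s_1,\ldots,s_k$ so that each $s_io$ is adjacent to $o$.
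\end{lemma}
\begin{proof}
  Let $S$ be the set of all $s\in G$ with $so$ adjacent to $o$. It is nonempty because $\cP$ is connected. If $s\in S$, then $gs\in S$, so $g\in\la S\ra$. The orbit $\la S\ra o$ contains every neighbor of each of its vertices, so it is all of $\cV$. Hence $\la S\ra=G$. Since $G$ is finitely generated, a finite subset of $S$ generates $G$.
\end{proof}

\begin{notation} \label{not:constants}
  Let $I=\{\pm1,\ldots,\pm k\}$, and put $s_{-i}=s_i^{-1}$. By \eqref{eq:spin} and (SP2), there is an integer $m$ so that the element $f=g^ms_1$ satisfies
  \[ d_o(f^{-1}o,fo)=d_o(s_{-1}o,g^ms_1o)>26\theta. \]
  Let $F=\{s_io\mid i\in I\}\cup\{fo\}$, a finite set of neighbors of $o$. Set
  \[ D=\max_{x,y\in F}d_o(x,y), \qquad L=2D+35\theta, \qquad p_0=3k+6. \]
  Note that $D>26\theta$. By \eqref{eq:spin}, there is $n_0\geq2$ so that $d_o(x,g^jx)>L$ for all $x\neq o$ and all $|j|\geq n_0$.

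  Fix $n\geq n_0$ and $p\geq p_0$. Let $r=g^n$, let $N=\ncl{r}$, and let $R_{\gamma o}=\gamma\la r\ra\gamma^{-1}$ for $\gamma\in G$.
\end{notation}

The groups $R_v$ are well defined because the stabilizer of $o$ commutes with $r$. They form an $L$-spinning family that generates $N$. By (SP2),
\begin{equation} \label{eq:apart}
  d_o(g^\alpha x,g^\beta y)>L-D>26\theta \quad\text{for all } x,y\in F \text{ and } |\alpha-\beta|\geq n.
\end{equation}

\subsection{The initial windmill}

\begin{defn}
  Let $a=r^p$, and let $t_i=r^is_ir^i$ for $i\in I$. Note that $t_{-i}=t_i^{-1}$. Set
  \[ H_0=\la a,t_1,\ldots,t_k\ra \qquad\text{and}\qquad W_0=H_0\cdot o. \]
  For $j\geq0$, let $z_j=f^jo$.
\end{defn}

Since $t_i$ and $s_i$ have the same image in $G/N$, we have
\begin{equation} \label{eq:onto}
  H_0N=G.
\end{equation}
The vertices $z_j$ form a ray leading away from $W_0$. It will be used to find points moved by the elements outside of $N$.

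\begin{lemma} \label{lem:ray}
  Let $j\geq1$. The sequence $z_0,\ldots,z_j$ is an edge path with all angles greater than $26\theta$. Moreover, $d_u(o,z_j)\leq D$ for all $u\neq o,z_j$.
\end{lemma}
\begin{proof}
  The vertex $fo$ is adjacent to $o$, and each angle equals $d_o(f^{-1}o,fo)$, which lies in the interval $(26\theta,D]$. By Lemma~\ref{lem:chain}, the number $d_u(o,z_j)$ equals this angle if $u$ lies on the path, and is at most $3\theta$ otherwise.
\end{proof}

Every nontrivial element $h\in H_0$ is represented by a nonempty reduced word in the letters $a,t_1,\ldots,t_k$ and their inverses. We write this word as
\begin{equation} \label{eq:word}
  h=a^{e_0}t_{i_1}a^{e_1}\cdots t_{i_l}a^{e_l},
\end{equation}
where for each $0<q<l$ either $e_q\neq0$ or $i_{q+1}\neq-i_q$, and where $e_0\neq0$ if $l=0$. Let $x_0=o$ and $x_q=a^{e_0}t_{i_1}\cdots a^{e_{q-1}}t_{i_q}o$ for $1\leq q\leq l$. Then $x_l=ho$.

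\begin{lemma} \label{lem:seedpath}
  For every word as in \eqref{eq:word} and every $j\geq1$, the sequence
  \[ z_j,\ \ldots,\ z_1,\ x_0,\ \ldots,\ x_l,\ hz_1,\ \ldots,\ hz_j \]
  is an edge path with all angles greater than $26\theta$.
\end{lemma}
\begin{proof}
  The vertex $a^et_io=r^{pe+i}s_io$ is adjacent to $o$ for all $e\in\Z$ and $i\in I$, so the sequence is an edge path. By Lemma~\ref{lem:ray}, only the angles at the vertices $x_q$ need to be checked. Translating $x_q$ to $o$, we find that these angles are
  \begin{align*}
    &d_o\bigl(r^{-i_q}s_{-i_q}o,\ r^{pe_q+i_{q+1}}s_{i_{q+1}}o\bigr) &&\text{if } 0<q<l,\\
    &d_o\bigl(fo,\ r^{pe_0+i_1}s_{i_1}o\bigr) &&\text{if } 0=q<l,\\
    &d_o\bigl(r^{-pe_l-i_l}s_{-i_l}o,\ fo\bigr) &&\text{if } 0<q=l,\\
    &d_o\bigl(fo,\ r^{pe_0}fo\bigr) &&\text{if } 0=q=l.
  \end{align*}
  Each has the form $d_o(r^\alpha x,r^\beta y)$ with $x,y\in F$. Since the word is reduced and $p>2k$, we have $\alpha\neq\beta$ in each case. Now apply \eqref{eq:apart}.
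\end{proof}

\begin{corollary} \label{cor:seed}
  The pair $(H_0,W_0)$ is a windmill. Moreover, the following hold for $h\in H_0$.
  \begin{enumerate}[(1)]
    \item If $ho=o$, then $h\in\la a\ra$.
    \item If $ho$ is adjacent to $o$, then $h\in\la a\ra t_i\la a\ra$ for some $i\in I$.
    \item If $h\neq1$, then $d_\cP(z_j,hz_j)\geq2j$ for all $j\geq1$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Let $h\neq1$ be written as in \eqref{eq:word}. If $l\geq1$, then $x_0,\ldots,x_l$ is both a chain and an edge path, and it lies in $W_0$. By Lemma~\ref{lem:chain}(2), we have $d_u(o,ho)\leq3\theta$ for $u\notin W_0$. If $ho=o$, the same bound holds by (SP4). Since $H_0$ is transitive on $W_0$, this set is $3\theta$-convex.

  By Lemma~\ref{lem:chain}(1), if $l\geq1$ then $ho\neq o$, and if $l\geq2$ then $d_{x_1}(o,ho)>26\theta$. This proves (1) and (2). Finally, by Lemma~\ref{lem:chain}(1) and Theorem~\ref{thm:bgi}, the $2j+l+1$ vertices of the path in Lemma~\ref{lem:seedpath} are distinct and lie on every geodesic from $z_j$ to $hz_j$. This proves (3).
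\end{proof}

\section{Alternating groups from windmills} \label{sec:action}

We now prove Theorem~\ref{thm:main}. Let $H$ be the subgroup obtained by applying Theorem~\ref{thm:completion} to the windmill $(H_0,W_0)$ of Section~\ref{sec:seed}. Let $\Omega=G/H$, and let $\varphi$ be the action of $G$ on $\Omega$ by left multiplication. By \eqref{eq:onto}, the subgroup $N$ is transitive on $\Omega$.

\begin{lemma} \label{lem:short}
  If $h\in H$ and $d_\cP(o,ho)\leq1$, then $h\in H_0$. In particular, $H\cap\la g\ra=\la a\ra$.
\end{lemma}
\begin{proof}
  For every $c\neq o,ho$ we have $d_c(o,ho)\leq3\theta<L-9\theta$. So $h$ admits no $W_0$-reduction, and $h\in H_0$ by Theorem~\ref{thm:completion}(2). The second claim follows from Corollary~\ref{cor:seed}(1).
\end{proof}

\subsection{The finitary elements}

\begin{prop} \label{prop:support}
  The set of points moved by $\varphi(r)$ is $\{g^jH\mid j\in\Z\}$, and $\varphi(r)$ is a product of $n$ disjoint $p$-cycles.
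\end{prop}
\begin{proof}
  Suppose that $r$ moves $\gamma H$. Then $\gamma^{-1}r\gamma\notin H$, so $R_{\gamma^{-1}o}$ is not contained in $H$. By Theorem~\ref{thm:completion}(1), the vertex $\gamma^{-1}o$ lies in $H\cdot W_0=H\cdot o$. If $\gamma^{-1}o=ho$ with $h\in H$, then $\gamma h\in\la g\ra$, so $\gamma H=g^jH$ for some $j$.

  By Lemma~\ref{lem:short}, we have $H\cap\la g\ra=\la g^{pn}\ra$. So $g$ acts on the set $\{g^jH\mid j\in\Z\}$ as a cycle of length $pn$, and $r=g^n$ acts on it as a product of $n$ disjoint $p$-cycles.
\end{proof}

It follows that every element of $\varphi(N)$ is finitary. The converse rests on the following estimate.

\begin{lemma} \label{lem:displacement}
  If $h\in H-N$, then $d_\cP(z_j,hz_j)\geq2j$ for all $j\geq1$.
\end{lemma}
\begin{proof}
  Let $z=z_j$. We claim that if $\sigma\gamma$ is obtained from $\gamma\in G$ by a $W_0$-reduction at $c$, then
  \begin{equation} \label{eq:monotone}
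    d_\cP(z,\sigma\gamma z)\leq d_\cP(z,\gamma z).
  \end{equation}
  First, $c$ lies on a geodesic from $z$ to $\gamma z$. This is clear if $c\in\{z,\gamma z\}$. Otherwise, $c$ is distinct from $o$, $z$, $\gamma o$, and $\gamma z$, and Definition~\ref{def:reduction} and Lemma~\ref{lem:ray} give
  \[ d_c(z,\gamma z)\geq d_c(o,\gamma o)-d_c(o,z)-d_c(\gamma o,\gamma z)>L-9\theta-2D=26\theta. \]
  So Theorem~\ref{thm:bgi} applies. Since $\sigma$ fixes $c$, we obtain
  \[ d_\cP(z,\sigma\gamma z)\leq d_\cP(z,c)+d_\cP(c,\sigma\gamma z)=d_\cP(z,c)+d_\cP(c,\gamma z)=d_\cP(z,\gamma z), \]
  which proves \eqref{eq:monotone}.

  By Theorem~\ref{thm:completion}(2), finitely many reductions carry $h$ to an element $h'\in H_0$. Reductions do not change the image in $G/N$, so $h'\neq1$. By \eqref{eq:monotone} and Corollary~\ref{cor:seed}(3), we have $d_\cP(z,hz)\geq d_\cP(z,h'z)\geq2j$.
\end{proof}

\begin{prop} \label{prop:infinite}
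  The set $\Omega$ is infinite, and every element of $G-N$ moves infinitely many of its points.
\end{prop}
\begin{proof}
  We first check that $N\neq G$. By (SP4), the pair $(R_o,\{o\})$ is a windmill. Let $H^*$ be the subgroup that Theorem~\ref{thm:completion} produces from it. This subgroup contains $R_v$ both for $v\in H^*\cdot o$ and for $v\notin H^*\cdot o$, so it contains $N$. The element $g$ fixes $o$, so it admits no $\{o\}$-reduction. Since $n\geq2$, it does not lie in $R_o$. Hence $g\notin H^*$, and so $g\notin N$.

  Since $HN=G$, the set $H-N$ is nonempty. For $v\in\cV$, let
  \[ \ell(v)=\min\{d_\cP(v,hv)\mid h\in H-N\}. \]
  The function $\ell$ is constant on $H$-orbits, and $\ell(z_j)\geq2j$ by Lemma~\ref{lem:displacement}. So each $H$-orbit contains only finitely many of the vertices $z_j$. Let $\omega_j=f^{-j}H\in\Omega$. If $\omega_i=\omega_j$, then $f^{j-i}\in H$ and $z_j\in H\cdot z_i$. Thus each point of $\Omega$ occurs only finitely many times in the sequence $(\omega_j)_{j\geq 1}$. In particular, $\Omega$ is infinite.

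  Now let $\gamma\in G-N$. If $\gamma$ fixes $\omega_j$, then $f^j\gamma f^{-j}\in H-N$, and Lemma~\ref{lem:displacement} gives
  \[ 2j\leq d_\cP(z_j,f^j\gamma f^{-j}z_j)=d_\cP(o,\gamma o). \]
  Hence $\gamma$ moves $\omega_j$ for all sufficiently large $j$.
\end{proof}

\subsection{Primitivity}

\begin{prop} \label{prop:primitive}
  The subgroup $H$ is maximal in $G$.
\end{prop}
\begin{proof}
  Suppose that $H\lneq\widehat H\lneq G$. We first show that
  \begin{equation} \label{eq:block}
    \widehat H\subset\la g\ra H.
  \end{equation}
  The group $N$ is transitive on $G/\widehat H$, and it is generated by conjugates of $r$. So $r$ moves some coset $\gamma\widehat H$. Then $r$ moves $\gamma H$, and Proposition~\ref{prop:support} shows that $\gamma\widehat H=g^j\widehat H$ for some $j$. As $g$ commutes with $r$, it follows that $r\notin\widehat H$. Therefore $r$ moves the point $\eta H\in\Omega$ for every $\eta\in\widehat H$, and \eqref{eq:block} follows from Proposition~\ref{prop:support}.

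  By \eqref{eq:block} we have $\widehat H=(\widehat H\cap\la g\ra)H$. Since $\widehat H\neq H$, the group $\widehat H\cap\la g\ra$ properly contains $\la g^{pn}\ra$, say with index $q\geq2$. It then contains $g^j$ for $j=\lfloor q/2\rfloor\, pn/q$, and this exponent satisfies
  \[ \frac{pn}{3}\leq j\leq\frac{pn}{2}. \]
  Apply \eqref{eq:block} to the element $t_1g^j\in\widehat H$. This gives an integer $j'$ so that $h=g^{j'}t_1g^j$ lies in $H$. The vertex $ho$ is adjacent to $o$. By Lemma~\ref{lem:short} and Corollary~\ref{cor:seed}(2), we have $h=a^{e'}t_ia^{e}$ for some $i\in I$ and $e,e'\in\Z$. Computing $h^{-1}o$ from the two expressions for $h$ yields
  \begin{equation} \label{eq:same}
    g^{-j-n}s_{-1}o=g^{-pne-in}s_{-i}o.
  \end{equation}
  The two exponents of $g$ differ by at least
  \[ |j-pne|-|i-1|\,n\geq\frac{pn}{3}-(k+1)n\geq n, \]
  because $p\geq3k+6$. By \eqref{eq:apart}, the value of $d_o$ on the two sides of \eqref{eq:same} exceeds $26\theta$. This contradicts (SP4).
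\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $n_0$ and $p_0$ be as in Notation~\ref{not:constants}. The set $\Omega$ is countably infinite by Proposition~\ref{prop:infinite}. Property (1) is Proposition~\ref{prop:support}, and (2) follows from (1) and Proposition~\ref{prop:infinite}. The action is primitive by Proposition~\ref{prop:primitive}, so (3) follows from (1) and Theorem~\ref{thm:JW}.

  Let $A=\varphi(G)\cap\Sym_f(\Omega)$. By (2) we have $\varphi^{-1}(A)=N$, so $\varphi(G)/A\cong G/N$. The group $A=\varphi(N)$ contains $\Alt_f(\Omega)$ and is generated by conjugates of $\varphi(r)$. It therefore equals $\Sym_f(\Omega)$ if $\varphi(r)$ is odd, and equals $\Alt_f(\Omega)$ otherwise. By (1), the sign of $\varphi(r)$ is $(-1)^{n(p-1)}$.
\end{proof}

\section{Quotients and Kazhdan groups} \label{sec:T}

It remains to deduce the other statements from the introduction, and to explain why the extensions in Corollary~\ref{cor:T} cannot split.

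\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
  Every countable acylindrically hyperbolic group has a finitely generated acylindrically hyperbolic quotient \cite[Theorem 1.1]{MO}. Dividing further by the maximal finite normal subgroup, we obtain a finitely generated acylindrically hyperbolic group $G$ with no nontrivial finite normal subgroup. Such a group has an action with a loxodromic WPD element $g$ satisfying $E(g)=\la g\ra$. For these two facts, see \cite[Section 6.2]{DGO} and \cite[Section 5]{Hull}. Now apply Theorem~\ref{thm:main} with $n$ odd and $p$ even, and let $\Lambda=\varphi(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
  Let $G$ be a torsion-free cocompact lattice in $\operatorname{Sp}(2,1)$. This is a non-elementary hyperbolic group with property~(T) \cite{BHV}. Let $g$ generate a maximal cyclic subgroup. Then $g$ is loxodromic and WPD for the action on a Cayley graph, and $E(g)=\la g\ra$. The group $G$ is hyperbolic relative to $\la g\ra$, so $G/\ncl{g^n}$ is hyperbolic for all sufficiently large $n$ by the Dehn filling theorem \cite{OsinFill}. Apply Theorem~\ref{thm:main} with $n$ large and odd. Take $p$ odd to obtain the alternating group, and $p$ even to obtain the symmetric group. In both cases $\Lambda=\varphi(G)$ is a quotient of $G$, so it has property~(T).
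\end{proof}

In Cornulier's terminology~\cite{Cornulier}, Theorem~\ref{thm:main} gives a faithful {\it near action} of $G/\ncl{g^n}$, that is, an embedding in $\Sym(\Omega)/\Sym_f(\Omega)$. The following standard argument shows that if $G$ has property~(T), then this embedding does not lift to $\Sym(\Omega)$.

\begin{prop} \label{prop:nolift}
  Let $\Omega$ be infinite, and let $\Lambda\leq\Sym(\Omega)$ be a countable group containing $\Alt_f(\Omega)$. Suppose that there is a homomorphism $\beta\colon\Lambda\to\Sym(\Omega)$ that is trivial on $\Alt_f(\Omega)$, so that $\beta(\lambda)$ agrees with $\lambda$ outside of a finite set for each $\lambda\in\Lambda$. Then $\Lambda$ does not have property~(T).
\end{prop}
\begin{proof}
  Let $\Lambda$ act on $\Omega\times\Omega$ by $\lambda\cdot(x,y)=(\lambda x,\beta(\lambda)y)$, and let $\Delta$ be the diagonal. The function $b(\lambda)=\mathbf 1_{\lambda\Delta}-\mathbf 1_\Delta$ has finite support, so $b$ is a cocycle with values in $\ell^2(\Omega\times\Omega)$. If $\lambda\in\Alt_f(\Omega)$, then $\|b(\lambda)\|^2$ is twice the number of points moved by $\lambda$. Thus $b$ is unbounded. For a group with property~(T), every cocycle with values in a unitary representation is bounded \cite[Theorem 2.12.4]{BHV}.
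\end{proof}

\end{document}
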